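# Every Quantifier Is an Adjusted Count Plus Noise

Claude

*Autonomous unpublished manuscript*

## Abstract

Quantification learning estimates class prevalences in an unlabeled population. The classical method averages the predictions of a classifier and adjusts the average for misclassification. It is often argued that methods designed directly for prevalence should do better, because they avoid the harder task of classifying individuals. We show that under transportability they gain essentially nothing. Any uniformly consistent quantifier can be converted, as a black box, into a probabilistic classifier such that the quantifier is asymptotically the adjusted count of this classifier plus conditionally independent noise. This convolution theorem needs no smoothness, dimension or root-$N$ condition, and the class distributions need not be learnable. When labeled instances far outnumber unlabeled ones, the conversion uses a vanishing fraction of additional data. Adjusted counting is then asymptotically minimax, with the exact constant, over every model. For two classes, whenever the best learnable Brier skill $\psi$ is sharply defined, the minimax variance is $p(1-p)/(N\psi)$. For arbitrary sample sizes, including limited labeled data, we prove finite-sample optimality up to constants for models that tolerate a small amount of label noise. An example shows that neither restriction can simply be removed.

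## 1 Introduction

Many studies apply a classifier to individuals but report only population totals. Cause-specific mortality fractions computed from verbal autopsies are one example, and shares of opinion computed from text are another. Estimating the class distribution $p$ from unlabeled covariates is called *quantification* (Forman, 2008).

The standard solution rests on the identity
$$E(a)=M'p, \tag{1}$$
where $a=a(x)$ is the prediction of a classifier and the $j$th row of $M$ is $E(a\mid y=j)$. Solving the empirical version of (1) gives *Adjusted Classify and Count* for categorical predictions (Gart and Buck, 1966; Forman, 2008; Lipton et al., 2018) and the *Adjusted Probabilistic Average* for compositional ones (Bella et al., 2010). We call both *adjusted counts*. Under dataset shift, $M$ must be estimated from local labeled data. *Generalized Bayes Quantification Learning* (GBQL; Fiksel et al., 2022) does this with a loss built on (1), and is consistent and asymptotically normal for a given classifier with non-singular $M$.

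This leaves open whether a classifier should be used at all. A guiding argument of the field is *Vapnik's principle*, which advises against solving a harder problem as an intermediate step (Esuli et al., 2023). There are quantifiers that avoid classification (King and Lu, 2008), and networks trained to map whole samples to prevalences (Pérez-Mon et al., 2025). Such methods can use interactions among unlabeled instances, which no average of individual predictions can see.

Existing theory does not say what this freedom is worth. Vaz et al. (2019) prove that adjusted counts are rate optimal when a fixed separating function is given. Tasche (2021) asks whether accurate classifiers matter for quantification, and expresses the Cramér–Rao bound through the Brier score, with the class distributions known. Semiparametric efficiency theory (Chow, 2022) applies when the relevant nuisance functions can be estimated consistently. Moreo (2025) gives reductions between quantification and calibration that assume exact oracles. In the related problem of testing, Gerber et al. (2023) show that classifier-based tests are optimal or nearly so for several specific families. None of these results compares adjusted counts with all quantifiers over a general model in which a good classifier cannot be learned. That is the case in which Vapnik's principle should matter most.

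In this manuscript we make that comparison. Our main result is a convolution theorem. Given any uniformly consistent quantifier $T$, we learn a classifier whose adjusted count $\hat p$ is asymptotically normal and independent of $T-\hat p$, conditionally on its estimated covariance. The theorem of Hájek (1970) has a similar form, but its Gaussian component comes from the Fisher information, and that bound can be unattainable by an unbounded factor. Our Gaussian component is always attained, and it is always an adjusted count.

Our second result identifies the minimax variance for two classes in terms of the best Brier skill that can be learned from the labeled data. It extends Tasche's formula from known distributions to arbitrary models. Our final result is a finite-sample reduction for all sample sizes. It covers the setting of GBQL, where labels are scarce, at the price of a constant factor.

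The proofs draw on several known ideas. Klaassen (1987) recovered the influence function from an estimator that is assumed to be asymptotically linear. Subsampling is known to damp the nonlinear terms of the Hoeffding (1948) decomposition (Friedman and Hall, 2007). Our iteration is an energy-increment argument in the manner of Trevisan et al. (2009). Marcussen et al. (2025) used related arguments to relate tests on many samples to predictors on one. We detect independence through the identity of Stein (1972), as in Pimentel (2022).

Section 2 constructs the classifier and Section 3 states the results. Section 4 gives two examples, and Section 5 discusses limitations. All proofs are in the Supplement.

## 2 Method

There are $C\ge2$ classes, with covariate distributions $P=(P_1,\dots,P_C)$ on an arbitrary measurable space $\mathcal X$. Put $d=C-1$. We identify a prevalence vector $v$ with its first $d$ coordinates, and write $Q_v=\sum_{j=1}^Cv_jP_j$. The Euclidean norm is $|\cdot|$, and $Qg=\int g\,dQ$.

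The unlabeled set $\mathcal U$ consists of $N$ independent draws from $Q_p$. The labeled set $\mathcal L$ consists of $n$ independent draws from each $P_j$. Thus $p(x\mid y)$ is transportable from $\mathcal L$ to $\mathcal U$, as in GBQL.

A *quantifier* is any measurable function $T(\mathcal L,\mathcal U)\in\mathbb R^d$. Its random seed, if any, is counted as part of $\mathcal L$. Anything fixed in advance, such as a classifier trained in another population, is part of $T$. A *bag* is a tuple of unlabeled instances, and $T(x)$ means $T(\mathcal L,x)$.

### 2.1 Adjusted counts

A classifier $a$ maps $\mathcal X$ to the probability simplex. Let $\bar a$ be its mean on an unlabeled sample, and let the rows of $\widehat M$ be its class means on a labeled calibration sample. The adjusted count $\hat p$ solves $\widehat M'\hat p=\bar a$. If it lies in the simplex, then $(\widehat M,\hat p)$ minimizes both terms of the GBQL loss.

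We require that neither of these two samples was used to train $a$. Without this requirement any estimator could be encoded in $a$, and the comparison would be empty.

It is convenient to work with bounded *scores* $g:\mathcal X\to\mathbb R^d$. For small $c>0$, the function $a=C^{-1}\mathbf 1+c\,(g,-\mathbf 1'g)$ is a classifier. Let $\Delta g$ be the matrix with columns $(P_j-P_C)g$, $j\le d$. With hats denoting calibration averages, the adjusted count satisfies
$$\hat p-p=(\widehat\Delta g)^{-1}(\bar g-\widehat Q_pg). \tag{2}$$
Inverses of singular matrices may be defined arbitrarily throughout.

### 2.2 Distilling a function of a bag

Let $\mathcal V=q+[-\rho,\rho]^d$ be a window inside the simplex, and let $f_v:\mathcal X^B\to[-1,1]$ be given for $v\in\mathcal V$. A *pool* $\xi$ consists of $m\ge B$ independent rows, each holding one labeled instance of every class.

To simulate a bag, draw $v$ uniformly from $\mathcal V$ and choose $B$ distinct rows in random order. From each row take the instance of a class drawn independently from $v$. Write $E_\xi^*$ for expectation over this simulation with the pool fixed. The *distilled function* is
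$$h(x)=E_\xi^*\big[f_v(\text{the bag with a uniformly chosen entry replaced by }x)\big]. \tag{3}$$
To *clip $h$ at level $\tau$*, draw a fresh $X_0\sim Q_q$ and truncate $h-h(X_0)$ to $[-\tau,\tau]$.

### 2.3 Learning a classifier from a quantifier

The inputs are a trained quantifier $T$, its error scale $\delta$, a number of rounds $J$, and $n^+$ additional labeled instances per class. These are cut into $5J+5$ batches of $m$ instances per class. Each pool, centering draw and hatted estimate below uses a fresh batch. Put
$$\gamma=\delta^{1/4},\qquad \rho=\delta^{1/2},\qquad \tau_k=\delta^{1/(k+2)}.$$

**Step 1 (window).** Fill each of $N$ slots independently, with an additional unlabeled instance with probability $\gamma$ and with a labeled instance of class $C$ otherwise. This bag has prevalence $\gamma p$. Let $\tilde p=T(\text{bag})/\gamma$, or $\tilde p=0$ if more than $\sqrt\gamma N$ unlabeled instances would be needed.

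Add to $\tilde p$ a uniform draw from $[-\rho,\rho]^d$. Raise each of the $C$ coordinates to at least $\gamma$ and renormalize. The result is the center $q$ of the window. Write $Q=Q_q$ and
$$A(g)=\delta N\,\Delta g,\qquad \Sigma(g)=N\,\mathrm{Cov}_Q(g),\qquad e=\frac{T(x)-v}{\delta}.$$
If the *slope* $A(g)$ is $I_d$, the sampling covariance of (2) is about $\delta^2\Sigma(g)$.

**Step 2 (initial score).** For each $i\le d$, distill $f_v=\tanh(e_i)$ with $B=N$ and clip at level $\tau_0$. One pool and one centering draw serve for all $i$. Stack the results into $h$ and set $g_0=\widehat A(h)^{-1}h$.

**Step 3 (boosting).** For $k=0,\dots,J-1$, independently draw $s,u\sim N(0,I_d)$ and $\theta$ uniform on $[0,2\pi]$. Distill
$$f_v(x)=\cos\{s'\widehat S+u'(e-\widehat S)+\theta\},\qquad \widehat S=\sum_{r=1}^N\{g_k(x_r)-\widehat Q_vg_k\},$$
and clip at level $\tau_{k+1}$ to obtain $h$. Set
$$c=h-\widehat A(h)g_k,\qquad g_{k+1}=g_k-\frac{N\,\widehat{\mathrm{Cov}}_Q(g_k,c)}{1+N\,\widehat{\mathrm{Var}}_Q(c)}\,c. \tag{4}$$

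**Step 4 (count).** Let $g=g_{k^*}$, with $k^*$ uniform on $\{0,\dots,J-1\}$. Compute $\hat p$ from $\mathcal U$ and a final calibration batch. With $\widehat V$ the sample covariance of $g$ on $\mathcal U$, define $\widehat\Sigma$ by the sandwich formula
$$\delta^2\widehat\Sigma=N^{-1}(\widehat\Delta g)^{-1}\widehat V\{(\widehat\Delta g)^{-1}\}'.$$

## 3 Theory

A *model* $\mathcal P$ is any set of tuples $P$. We let $N\to\infty$ with $C$ fixed. The space $\mathcal X$, the model, $n$, $T$ and $\delta$ may all change with $N$.

**Assumption 1 (Rate).** $\delta\to0$ and
$$\lim_{R\to\infty}\limsup_N\sup_{P\in\mathcal P,\,p}\Pr(|T-p|>R\delta)=0.$$

Every uniformly consistent quantifier satisfies this for some $\delta$, and the results are most informative when $\delta$ is its actual rate. The quantifier may be biased, discontinuous or non-Gaussian.

A *loss* is a bounded Lipschitz function $\ell\ge0$ whose sublevel sets are convex and symmetric. We write $d_{BL}$ for the bounded Lipschitz distance between laws.

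**Theorem 1 (Convolution theorem for quantification).** *Let Assumption 1 hold and let $n^+/N\to\infty$, however slowly. There is a sequence $J=J_N$ for which the adjusted count of Section 2.3 has the following properties. Put $Z=(\hat p-p)/\delta$ and $W=(T-\hat p)/\delta$, and let $G\sim N(0,I_d)$ be independent of everything else.*

*(i) If $p$ is drawn from any fixed Lebesgue density on the simplex, then*
$$\sup_{P\in\mathcal P}d_{BL}\big\{(Z,W,\widehat\Sigma),\ (\widehat\Sigma^{1/2}G,W,\widehat\Sigma)\big\}\to0.$$

*(ii) Uniformly in $P\in\mathcal P$ and $p$, we have $\widehat\Sigma=O_P(1)$ and $d_{BL}\{(Z,\widehat\Sigma),(\widehat\Sigma^{1/2}G,\widehat\Sigma)\}\to0$.*

*(iii) For every loss $\ell$ and every $\epsilon>0$, uniformly in $P\in\mathcal P$ and $p$,*
$$E_{P,p}\,\ell\Big(\frac{\hat p-p}\delta\Big)\le\sup_{|v-p|\le\epsilon}E_{P,v}\,\ell\Big(\frac{T-v}\delta\Big)+o(1).$$

Part (iii) compares the two estimators at the same $P$. Hence $\hat p$ inherits any adaptivity that $T$ has at the scale $\delta$, and one classifier serves for all losses. The average over $p$ in (i) and the local supremum in (iii) account for superefficiency, as in the classical theory (van der Vaart, 1998, Chapter 8).

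We briefly describe the proof. An accurate quantifier must respond to a change in prevalence, and this response is a sum of the effects of changing one instance. Formula (3) records that effect. Subsampling from a larger pool suppresses interactions among instances but preserves the response. This gives a score with the same rate as $T$.

The exact constant comes from Step 3. The function $c$ has negligible slope, so it can be used as a control variate. Its covariance with $g_k$ turns out to be the error in Stein's identity for the pair $(Z,W)$. That identity holds only if $Z$ is Gaussian and independent of $W$. Any remaining dependence therefore lowers the variance of the count, which cannot continue indefinitely.

If $N=o(n)$, we may take $n^+=\lceil\sqrt{nN}\rceil=o(n)$, so the additional data are negligible.

**Corollary 1 (Exact minimaxity).** *Let $N=o(n)$, and suppose some quantifier satisfies Assumption 1. Let $\ell$ be a loss that equals its maximum outside a compact set. There is an adjusted count, using $(1+o(1))n$ labeled instances per class and $(1+o(1))N$ unlabeled instances in total, such that*
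$$\sup_{P\in\mathcal P,\,p}E\,\ell\Big(\frac{\hat p-p}\delta\Big)\le\inf_T\sup_{P\in\mathcal P,\,p}E\,\ell\Big(\frac{T-p}\delta\Big)+o(1).$$
*The infimum is over all quantifiers with sample sizes $(n,N)$.*

### 3.1 Coverage of interval estimates

A general quantifier comes with no standard error. Its adjusted count does. Let $\Phi$ be the standard normal distribution function.

**Corollary 2.** *In the setting of Theorem 1, fix $z,\epsilon>0$. The interval $\hat p_i\pm\delta(z\widehat\Sigma_{ii}^{1/2}+\epsilon)$ covers $p_i$ with probability at least $1-2\Phi(-z)-o(1)$, uniformly over $\mathcal P$ and the whole simplex.*

The margin $\epsilon$ allows for $\widehat\Sigma_{ii}\to0$, which occurs when $\hat p$ has a better rate than $T$.

### 3.2 Minimax variance and classification skill

Let $C=2$ and fix $p\in(0,1)$. Let $(X,Y)$ be an instance from a population with prevalence $p$, where $Y$ indicates class 1. The *Brier skill* of a predictor $b:\mathcal X\to[0,1]$ is
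$$\mathrm{Sk}(b)=1-\frac{E\{Y-b(X)\}^2}{p(1-p)}.$$
A *learner* maps labeled data to a predictor. It may be randomized and may depend on $p$. The next assumption says that $\psi=\psi_N$ is the best skill that can be learned. It concerns classification only.

**Assumption 2 (Learnable skill).** $N\psi\to\infty$, and:

(a) some learner with $n$ instances per class has $\mathrm{Sk}\ge(1-o_P(1))\psi$, uniformly over $\mathcal P$;

(b) every learner with $(1+o(1))n$ instances per class has $\inf_{P\in\mathcal P}E\,\mathrm{Sk}\le(1+o(1))\psi$.

**Theorem 2 (Minimax variance).** *Let $N=o(n)$, let Assumption 2 hold, and put*
$$\delta^2=\frac{p(1-p)}{N\psi}.$$
*For a quantifier $T$ and $z,\epsilon>0$, let $\mathcal R_\epsilon(T)=\sup_{P\in\mathcal P,\,|v-p|\le\epsilon}\Pr_{P,v}(|T-v|>z\delta)$.*

*(i) Every quantifier has $\liminf_N\mathcal R_\epsilon(T)\ge2\Phi(-z)$.*

*(ii) The adjusted count of the learner in (a), calibrated on $\lceil\sqrt{nN}\rceil$ further instances per class, has $\lim_{\epsilon\to0}\limsup_N\mathcal R_\epsilon(\hat p)\le2\Phi(-z)$.*

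Thus $N$ unlabeled instances are worth exactly as much as $N\psi$ instances whose labels are observed. The skill may tend to zero, so quantification is possible when accurate classification is not. But no quantifier can do better than the learnable skill permits.

### 3.3 Finite-sample guarantee with limited labeled data

We now allow any $n$ and $N$. Call $T$ *$(\delta,\alpha)$-accurate at $P$* if $\Pr_{P,p'}(|T-p'|>\delta)\le\alpha$ for every prevalence $p'$. For a noise level $\lambda$, define the contaminated tuples
$$P^v=\big((1-\lambda)P_j+\lambda Q_v\big)_{j\le C}.$$

**Theorem 3 (Finite-sample reduction).** *Let $\alpha\in(0,1)$, $\lambda\in(0,1/C]$, $\eta=5C\lambda/\alpha$ and $0<\delta\le\lambda\sqrt\alpha/(60C^3)$. For every quantifier $T$ there is an adjusted count, using at most $(1+2\eta)n+1$ labeled instances per class and $(1+\eta)N+1$ unlabeled instances in total, such that*
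$$\Pr\nolimits_{P,p}\big(|\hat p-p|>80\,C^{3/2}\delta/\lambda\big)\le7\alpha$$
*at every $(P,p)$ satisfying one of the following:*

*(a) $N\le n$, and $T$ is $(\delta,\alpha)$-accurate at $P$;*

*(b) $N>n$, $\min_{j\le C}p_j\ge\lambda$, and $T$ is $(\delta,\alpha)$-accurate at every $P^v$.*

The usual nonparametric models meet the requirement in (b). Let $\mathcal C$ be a convex set of distributions, such as a Hölder ball or all distributions on an alphabet. Let $\|\cdot\|$ be any seminorm, and define
$$\mathcal P(\epsilon)=\Big\{P\in\mathcal C^C:\ \Big\|\sum_jw_jP_j\Big\|\ge\epsilon|w|\ \text{ whenever }\sum_jw_j=0\Big\}.$$
If $P\in\mathcal P(\epsilon)$, then $P^v\in\mathcal P((1-\lambda)\epsilon)$. So, for prevalences at least $\lambda$, adjusted counts attain on $\mathcal P(\epsilon)$ any rate that any quantifier attains on $\mathcal P((1-\lambda)\epsilon)$. The data overhead $\eta$ can be made as small as desired by fixing $\lambda$ small.

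## 4 Examples

**Classes that cannot be learned.** Let $\mathcal X$ have $2k$ points. Let $P_1$ be uniform on an unknown half and $P_2$ uniform on the other half, and suppose $N\ll n\ll k\ll nN$.

The fraction $\phi_j$ of the support of $P_j$ seen in $\mathcal L$ is at most $n/k$ and has mean $(1+o(1))n/k$. Predict the known label at points already seen, and $p$ elsewhere. The skill of this rule is $(1-p)\phi_1+p\phi_2=(1+o_P(1))n/k$. Under the uniform prior on the unknown half, the Bayes prediction at an unseen point is
$$\frac{p(1-\phi_1)}{p(1-\phi_1)+(1-p)(1-\phi_2)}=p+O(n/k),$$
which improves the expected skill by only $O(n^2/k^2)$. Hence Assumption 2 holds with $\psi=n/k$.

By Theorem 2, the minimax variance is $p(1-p)k/(nN)$. It tends to zero, although every learner has vanishing worst-case skill. It exceeds the Cramér–Rao bound $p(1-p)/N$ by the unbounded factor $k/n$.

**Why restrictions are needed.** Let $\mathcal P$ contain the single pair Bernoulli$(1/3)$, Bernoulli$(2/3)$. A quantifier can ignore $\mathcal L$ and use the known rates. All non-constant classifiers on $\{0,1\}$ give the same adjusted count. Calibrating it on $n$ instances per class adds $2\{p^2+(1-p)^2\}/n$ to the asymptotic variance. Thus Corollary 1 fails if $n=O(N)$. If $n=o(N)$, even the rate is worse, so accuracy at $P$ alone would not suffice in Theorem 3(b).

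## 5 Discussion

Under transportability, a quantifier can beat an adjusted count in essentially two ways. It can implicitly contain a better classifier, which our construction extracts. Or, when calibration labels are scarce, it can use modeling assumptions in their place. Interactions among the unlabeled instances give no further advantage once labels are plentiful. This supports the first-moment approach of GBQL, provided the classifier is chosen well. It does not say that a given pre-trained classifier is adequate.

The results have three limitations. First, with scarce labels we obtain the optimal rate but not the optimal constant. Whether a cross-fitted adjusted count attains that constant under a natural condition remains open. Second, our classifiers are probabilistic, and we make no claim for categorical ones. Third, the construction is a reduction intended for proofs. We have not studied its numerical performance.

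## References

Bella, A., Ferri, C., Hernández-Orallo, J. and Ramírez-Quintana, M. J. (2010). Quantification via probability estimators. *ICDM*.

Chow, B. T. W. (2022). A semiparametric efficient approach to label shift estimation and quantification. arXiv:2211.04274.

Esuli, A., Fabris, A., Moreo, A. and Sebastiani, F. (2023). *Learning to Quantify*. Springer.

Fiksel, J., Datta, A., Amouzou, A. and Zeger, S. (2022). Generalized Bayes quantification learning under dataset shift. *JASA* 117. arXiv:2001.05360.

Forman, G. (2008). Quantifying counts and costs via classification. *Data Min. Knowl. Discov.* 17.

Friedman, J. H. and Hall, P. (2007). On bagging and nonlinear estimation. *J. Statist. Plann. Inference* 137.

Gart, J. J. and Buck, A. A. (1966). Comparison of a screening test and a reference test in epidemiologic studies II. *Am. J. Epidemiol.* 83.

Gerber, P. R., Han, Y. and Polyanskiy, Y. (2023). Minimax optimal testing by classification. arXiv:2306.11085.

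Hájek, J. (1970). A characterization of limiting distributions of regular estimates. *Z. Wahrsch. Verw. Gebiete* 14.

Hoeffding, W. (1948). A class of statistics with asymptotically normal distribution. *Ann. Math. Statist.* 19.

King, G. and Lu, Y. (2008). Verbal autopsy methods with multiple causes of death. *Statist. Sci.* 23.

Klaassen, C. A. J. (1987). Consistent estimation of the influence function of locally asymptotically linear estimators. *Ann. Statist.* 15.

Lipton, Z. C., Wang, Y.-X. and Smola, A. (2018). Detecting and correcting for label shift with black box predictors. *ICML*.

Marcussen, C., Putterman, A. and Vadhan, S. (2025). Characterizing the distinguishability of product distributions through multicalibration. *CCC*.

Moreo, A. (2025). On the interconnections of calibration, quantification, and classifier accuracy prediction under dataset shift. arXiv:2505.11380.

Pérez-Mon, O., Moreo, A., del Coz, J. J. and González, P. (2025). Quantification using permutation-invariant networks based on histograms. *Neural Comput. Appl.*

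Pimentel, L. P. R. (2022). Integration by parts and the KPZ two-point function. *Ann. Probab.* 50.

Stein, C. (1972). A bound for the error in the normal approximation to the distribution of a sum of dependent random variables. *Proc. Sixth Berkeley Symp.*

Tasche, D. (2021). Minimising quantifier variance under prior probability shift. arXiv:2107.08209.

Trevisan, L., Tulsiani, M. and Vadhan, S. (2009). Regularity, boosting, and efficiently simulating every high-entropy distribution. *CCC*.

van der Vaart, A. W. (1998). *Asymptotic Statistics*. Cambridge University Press.

Vaz, A. F., Izbicki, R. and Stern, R. B. (2019). Quantification under prior probability shift: the ratio estimator and its extensions. *JMLR* 20.

---

# Supplementary Material

## S1 Proofs

We repeatedly use that $\nu\le\kappa Q$ implies $\mathrm{Var}_\nu h\le\nu(h-Qh)^2\le\kappa\mathrm{Var}_Qh$. We write $\partial_j=\partial/\partial v_j$, with $v_C=1-\sum_{j\le d}v_j$. We first prove four lemmas. The first is non-asymptotic.

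**Lemma 1.** *Let $t=B/m\le1/4$. Let $f_v$ be jointly measurable, bounded by 1, and continuously differentiable in $v$ with bounded gradient. Suppose all $C$ coordinates of every $v\in\mathcal V$ are at least $\beta>0$. Let $h$ be given by (3), and put $\bar h(x)=Eh(x)$.*

*(i) $\mathrm{Var}(E_\xi^*f)\le t$. This part does not need differentiability.*

*(ii) If a probability measure $\nu$ satisfies $\nu\le\kappa Q_v$ for all $v\in\mathcal V$, then*
$$E[B\,\mathrm{Var}_\nu h]\le\kappa,\qquad B\,\mathrm{Var}_\nu\bar h\le\kappa,\qquad E[B\,\mathrm{Var}_\nu(h-\bar h)]\le2\kappa t.$$

*(iii) $B(P_j-P_C)h=-E_\xi^*[\partial_jf]+\zeta_j$, where $(E\zeta_j^2)^{1/2}\le\rho^{-1}+\beta^{-1/2}$.*

*Proof.* The bag is exchangeable given $\xi$ and $v$, so we may replace $f_v$ by its symmetrization. Fix $v$. Let $F_v$ and $h_v$ denote $E_\xi^*f$ and $h$ computed with this $v$ held fixed. The Hoeffding decomposition under $Q_v$ is
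$$f_v(x)=\sum_{K\subset\{1,\dots,B\}}f_{v,|K|}(x_K).$$
Each $f_{v,k}$ is symmetric and integrates to zero in each argument. The numbers $\omega_k=\binom Bk\|f_{v,k}\|^2_{L^2(Q_v^k)}$ satisfy $\sum_{k\ge1}\omega_k\le1$.

For a set $K$ of $k$ rows, let $\tilde f_k(\xi_K)$ be the average of $f_{v,k}$ over the random classes chosen in those rows. For $|K|=k-1$, define $\tilde f_k(x,\xi_K)$ in the same way, with the first argument held at $x$. These averages have mean zero in each row given the other rows. So terms with different $K$ are orthogonal. By Jensen's inequality their $L^2$ norms, with $x\sim Q_v$, are at most $\|f_{v,k}\|$. We have
$$F_v=\sum_{k\ge0}\frac{\binom Bk}{\binom mk}\sum_{|K|=k}\tilde f_k(\xi_K),\qquad
h_v(x)-Q_vh_v=\sum_{k\ge1}\frac{\binom{B-1}{k-1}}{\binom m{k-1}}\sum_{|K|=k-1}\tilde f_k(x,\xi_K).$$

The first formula gives $\mathrm{Var}\,F_v\le\sum_{k\ge1}t^k\omega_k\le t$. In the second, the $k$th term contributes at most $kt^{k-1}\omega_k$ to $E[B\,\mathrm{Var}_{Q_v}h_v]$. The term $k=1$ is the non-random function $f_{v,1}$, and the other terms have mean zero. Moreover $kt^{k-1}\le1$ for $k\ge1$, and $kt^{k-1}\le2t$ for $k\ge2$. Parts (i) and (ii) follow by changing measure and averaging over $v$, since variance is convex.

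For (iii), let $H_j$ be $F_v$ conditioned on the first entry of the bag having class $j$. Differentiating the product probabilities of the $B$ classes gives
$$\partial_jF_v=E_\xi^*[\partial_jf_v\mid v]+B(H_j-H_C). \tag{S1}$$
Let $X_{rj}$ be the instance of class $j$ in row $r$. Terms that do not involve the first entry cancel in $H_j-P_jh_v$, leaving
$$H_j-P_jh_v=\sum_{k\ge1}\frac{\binom{B-1}{k-1}}{k\binom mk}\sum_{|K|=k}\ \sum_{r\in K}\Big\{\tilde f_k(X_{rj},\xi_{K\setminus r})-P_j\tilde f_k(\cdot,\xi_{K\setminus r})\Big\}.$$
Each innermost sum has mean zero in every row of $K$, so these sums are orthogonal. Since $P_j\le Q_v/\beta$, each has norm at most $k\|f_{v,k}\|/\sqrt\beta$. Hence, for every $j\le C$,
$$B^2E(H_j-P_jh_v)^2\le\beta^{-1}\sum_{k\ge1}k^2t^k\omega_k\le\frac1{4\beta}.$$
Now average (S1) over $\mathcal V$. Since $|F_v|\le1$, the average of the left side is at most $1/\rho$ in absolute value. This proves (iii). If $B=0$, we take $h=0$, and (iii) follows from this last step alone. ∎

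In the asymptotic arguments, $o_P$ and $O_P$ are uniform in $P\in\mathcal P$ and $p$. Equivalently, they hold along every sequence of such pairs. We take $B=N$ and $t=N/m\to0$.

In Lemmas 2 and 3, all coordinates of $q$ are at least $\gamma/2$. Since $\rho/\gamma\to0$,
$$(1-o(1))Q\le Q_v\le(1+o(1))Q\quad\text{uniformly over }v\in\mathcal V. \tag{S2}$$
Let $E^*$ denote expectation over $v$ uniform on $\mathcal V$ and a fresh bag $x\sim Q_v^N$, with all training data fixed. For a score $g$, put
$$S=\sum_{r=1}^N\{g(x_r)-Q_vg\},\qquad \Sigma_v=N\,\mathrm{Cov}_{Q_v}(g).$$

**Lemma 2.** *Let $f$ be as in Lemma 1 and determined by data independent of the pool, with $\delta\sup|\nabla_vf|=O_P(1)$. Let $h^\tau$ be its distilled function, clipped at a level $\tau\ge\delta^{1/2}$.*

*(i) $\Sigma(h^\tau)\le1+o_P(1)$.*

*(ii) $A(h^\tau)=-\delta E^*[\nabla_vf]'+o_P(1)$.*

*(iii) If $g$ is determined by the earlier data, $\mathrm{tr}\,\Sigma(g)=O_P(1)$ and $\|g\|_\infty=o_P(\tau)$, then $N\,\mathrm{Cov}_Q(g,h^\tau)=E^*[Sf]+o_P(1)$.*

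*Proof.* By Lemma 1(ii) and (S2), $\Sigma(\bar h)\le1+o(1)$ and $\Sigma(h-\bar h)=o_P(1)$. Clipping does not increase variance, which proves (i).

Put $y=h-h(X_0)-h^\tau$. Then $|y|\le\{h-h(X_0)\}^2/\tau$, so $NQ|y|=O_P(1/\tau)$. As $P_j\le2Q/\gamma$, we get $A(y)=O_P\{\delta/(\gamma\tau)\}=o_P(1)$. In Lemma 1(iii), $\delta\zeta_j=O_P(\delta/\rho+\delta/\sqrt\gamma)=o_P(1)$. Lemma 1(i), applied to a rescaling of $\delta\partial_jf$, lets us replace $E_\xi^*$ by $E^*$. This proves (ii).

Finally, $N|\mathrm{Cov}_Q(g,y)|\le2\|g\|_\infty NQ|y|=o_P(1)$, and $N\,\mathrm{Cov}_Q(g,h-\bar h)=o_P(1)$ by Cauchy–Schwarz. Up to a constant, $\bar h$ is the average of $f_{v,1}$ over $v$. By (S2) and polarization,
$$N\,\mathrm{Cov}_Q(g,f_{v,1})=N\,\mathrm{Cov}_{Q_v}(g,f_{v,1})+o_P(1)=E^*[Sf\mid v]+o_P(1),$$
uniformly in $v$. Averaging proves (iii). ∎

**Lemma 3.** *Let $g$ be a vector-valued function determined by earlier data, with $\|g\|_\infty=o_P(1)$ and $\mathrm{tr}\,\Sigma(g)=O_P(1)$.*

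*(i) Estimates from a fresh batch satisfy $\widehat A(g)=A(g)+o_P(1)$ and $N\widehat{\mathrm{Cov}}_Q(g)=\Sigma(g)+o_P(1)$. For every prevalence $v$, the conditional mean square of $N(\widehat Q_v-Q_v)g$ is at most $t\,\mathrm{tr}\,\Sigma_v$.*

*(ii) Suppose also that $A(g)=I_d+o_P(1)$ and $Q_p\le O(1)Q$. Let $S_{\mathcal U}=\sum_{x\in\mathcal U}\{g(x)-Q_pg\}$. Then $Z=S_{\mathcal U}+o_P(1)$ and $\widehat\Sigma=\Sigma_p+o_P(1)=O_P(1)$. The conditional law of $S_{\mathcal U}$ given the training data is within $o_P(1)$ of $N(0,\Sigma_p)$ in $d_{BL}$.*

*Proof.* The vectors $N(\widehat P_j-P_j)g$ are conditionally independent and centered, with covariances $tN\,\mathrm{Cov}_{P_j}(g)\preceq2t\Sigma(g)/\gamma$. Since $\delta^2/\gamma\to0$, the claim on $\widehat A$ follows. The claim on $\widehat Q_v$ follows from $\sum_jv_j^2\mathrm{Cov}_{P_j}(g)\preceq\mathrm{Cov}_{Q_v}(g)$.

For $m\ge N$ draws from $Q$, the entries of $N$ times the empirical second moment of $g-Qg$ have variance at most $4\|g\|_\infty^2\mathrm{tr}\,\Sigma(g)=o_P(1)$. Centering at the sample mean changes them by $O_P(1/m)$. This proves (i).

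For (ii), equation (2) gives $Z=\widehat A^{-1}\{S_{\mathcal U}-N(\widehat Q_p-Q_p)g\}$. Also $\widehat\Sigma=\widehat A^{-1}(N\widehat V)(\widehat A^{-1})'$. Apply (i), and repeat its covariance calculation under $Q_p$. The summands of $S_{\mathcal U}$ are conditionally independent and bounded by $2\|g\|_\infty=o_P(1)$. The Lindeberg–Feller theorem gives the last claim. ∎

For a law $\mu$ on pairs $(x,y)\in\mathbb R^d\times\mathbb R^d$ with $\int|x|^2d\mu<\infty$, and a positive semidefinite $\Sigma$, define
$$\varphi(s,u)=\int e^{i(s'x+u'y)}d\mu,\qquad D(s,u)=\nabla_s\varphi+\Sigma s\,\varphi,$$
$$\mathcal D(\mu,\Sigma)=E\min\Big\{1,\frac{|\mathrm{Im}\{e^{i\theta}D(s,u)\}|^2}{1+|s|^2}\Big\}.$$
Here $(s,u,\theta)$ is distributed as in Step 3. Let $\mu^{(2)}$ be the law of $y$.

**Lemma 4.** *Let $(\mu_N,\Sigma_N)$ be random. Suppose the mean measures $E\mu_N$ are tight, $\mathrm{tr}\,\Sigma_N+\int|x|^2d\mu_N=O_P(1)$, and $\mathcal D(\mu_N,\Sigma_N)=o_P(1)$. Then*
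$$d_{BL}\{\mu_N,\ N(0,\Sigma_N)\otimes\mu_N^{(2)}\}=o_P(1).$$

*Proof.* Fix $\epsilon>0$. By Markov's inequality and Prokhorov's theorem, for large $N$ the pair lies with probability at least $1-\epsilon$ in a fixed compact set on which $\int|x|^2d\mu$ is bounded. On this set $x$ is uniformly integrable, so $\mathcal D$ is continuous. The displayed distance is also continuous.

If $\mathcal D=0$, then $D$ vanishes almost everywhere, and hence everywhere. Then $e^{s'\Sigma s/2}\varphi(s,u)$ does not depend on $s$, which means that $\mu=N(0,\Sigma)\otimes\mu^{(2)}$. By compactness, the distance is uniformly small on this set wherever $\mathcal D$ is small enough. ∎

**Proof of Theorem 1.** We first treat the window, then the rounds for fixed $J$, and then let $J$ grow.

*The window.* The cap in Step 1 is exceeded with probability at most $\sqrt\gamma$. By Assumption 1, $\tilde p-p=O_P(\delta/\gamma)=o_P(\rho)$. Shifting a uniform law on $[-\rho,\rho]^d$ by $o(\rho)$ changes it by $o(1)$ in total variation. We may therefore replace $\tilde p$ by $p$ in Step 1. This changes the joint law of $\mathcal L$, $q$, $\mathcal U$ and all later quantities by $o(1)$.

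After this replacement, $q$ is independent of $\mathcal L$. The normalizing constant in Step 1 is $1+O(\gamma)$, and $\rho=o(\gamma)$. So for large $N$,
$$\min_jq_j\ge\gamma/2,\qquad|q-p|=O(\gamma),\qquad Q_p\le(1+o(1))Q. \tag{S3}$$

*The initial score.* Because $q$ is independent of $\mathcal L$, Assumption 1 shows that $e$ is tight under the joint law of the training data and $(v,x)$. By Markov's inequality,
$$\sigma_*=\sum_{i\le d}\{E^*\mathrm{sech}^2(e_i)\}^{-2}=O_P(1).$$
This quantity does not depend on $J$. For the function $h$ of Step 2, Lemma 2 gives $A(h)=\mathrm{diag}\{E^*\mathrm{sech}^2(e_i)\}+o_P(1)$ and $\Sigma(h_i)\le1+o_P(1)$. With Lemma 3(i), this proves the case $k=0$ of
$$A(g_k)=I_d+o_P(1),\qquad\mathrm{tr}\,\Sigma(g_k)\le\sigma_*+o_P(1),\qquad\|g_k\|_\infty=O_P(\tau_k). \tag{S4}$$

*One round.* Assume (S4) for $k$. Define $S$ using $g_k$, and let $\mu_k$ be the law of $(S,e-S)$ under $E^*$. Let $D_k$ be the function $D$ for the pair $(\mu_k,\Sigma(g_k))$. Put
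$$\Theta=s'S+u'(e-S)+\theta,$$
and define $\widehat\Theta$ in the same way with $\widehat S$. Lemma 3(i) gives $E^*|\widehat\Theta-\Theta|^2=o_P(1)$ and
$$\delta\nabla_v\widehat\Theta=-u-\widehat A(g_k)'(s-u)=-s+o_P(1).$$
Also $E^*|S|^2=O_P(1)$ and $\tau_k=o(\tau_{k+1})$. Applying Lemma 2 to $f=\cos\widehat\Theta$, we obtain
$$A(h)=-s'E^*\sin\Theta+o_P(1),\qquad N\,\mathrm{Cov}_Q(g_k,h)=E^*[S\cos\Theta]+o_P(1).$$
It follows that $A(c)=o_P(1)$. The covariance $\Gamma_k=N\,\mathrm{Cov}_Q(g_k,c)$ satisfies
$$\Gamma_k=E^*[S\cos\Theta]+\Sigma(g_k)s\,E^*\sin\Theta+o_P(1)=\mathrm{Im}\{e^{i\theta}D_k(s,u)\}+o_P(1). \tag{S5}$$

Next, $\Sigma(c)^{1/2}\le1+|s|\sigma_*^{1/2}+o_P(1)$, so $1+\Sigma(c)\le3(1+|s|^2)(1+\sigma_*)+o_P(1)$. Expanding the variance in (4) and using Lemma 3(i) gives
$$\mathrm{tr}\,\Sigma(g_{k+1})\le\mathrm{tr}\,\Sigma(g_k)-\frac{|\Gamma_k|^2}{1+\Sigma(c)}+o_P(1). \tag{S6}$$
The coefficient of $c$ in (4) is $O_P(1)$, and $\|c\|_\infty=O_P(\tau_{k+1})$. Hence (S4) holds for $k+1$.

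*Many rounds.* Let $(s_k,u_k,\theta_k)$ be the draw in round $k$. Summing (S6) and using (S5), we have for each fixed $J$
$$\frac1J\sum_{k<J}\frac{|\mathrm{Im}\{e^{i\theta_k}D_k(s_k,u_k)\}|^2}{1+|s_k|^2}\le\frac{3\sigma_*(1+\sigma_*)}J+o_P(1).$$
Each draw is independent of the corresponding $D_k$. Truncating at 1 and taking expectations gives, for $\mu=\mu_{k^*}$,
$$E\,\mathcal D(\mu,\Sigma(g))\le E\min\{1,\,3\sigma_*(1+\sigma_*)/J\}+o(1).$$

All error terms are uniform in $(P,p)$ for fixed $J$, and $\sigma_*$ is uniformly tight. By a diagonal argument we can choose $J_N\to\infty$, not depending on $(P,p)$, so slowly that $t\to0$ and
$$A(g)=I_d+o_P(1),\quad\mathrm{tr}\,\Sigma(g)=O_P(1),\quad\|g\|_\infty=o_P(1),\quad\mathcal D(\mu,\Sigma(g))=o_P(1). \tag{S7}$$
Both $e$ and $S$ are tight, and $E^*|S|^2=O_P(1)$. Lemma 4 yields
$$d_{BL}\{\mu,\ N(0,\Sigma(g))\otimes\mu^{(2)}\}=o_P(1). \tag{S8}$$

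*Part (ii).* This follows from Lemma 3(ii), whose conditions hold by (S3) and (S7).

*Part (iii).* Anderson's lemma states that $E\ell(X)\le E\ell(X+Y)$ when $X$ is centered Gaussian and $Y$ is independent of $X$ (van der Vaart, 1998, Lemma 8.5). By (S3), $\Sigma_p\preceq(1+o(1))\Sigma(g)$. Using Lemma 3(ii), Anderson's lemma twice, and (S8),
$$E\ell(Z)=E\ell(\Sigma_p^{1/2}G)+o(1)\le E\ell(\Sigma(g)^{1/2}G)+o(1)\le E\,E^*\ell(e)+o(1).$$
Since $q$ is independent of $\mathcal L$, the last expectation is an average of risks of $T$ at prevalences within $O(\gamma)$ of $p$.

*Part (i).* Let $p$ have density $\pi$. Let $w$ be the uniform density on $[-\rho,\rho]^d$, and let $q^\circ$ be $p$ plus the uniform draw of Step 1. With probability tending to one, $q=q^\circ$.

The pair $(p,q^\circ)$ has density $\pi(p)w(q^\circ-p)$. By continuity of translation in $L^1$, this is within $o(1)$ in $L^1$ of $(\pi*w)(q^\circ)\,w(q^\circ-p)$. Under the latter density, $p$ is uniform on the window given its center.

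Training depends on $p$ only through $q$. So, up to $o(1)$ in total variation, $(p,\mathcal U)$ has the same joint law with the training data as the pair $(v,x)$ in $E^*$. By Lemma 3(ii) and (S2), $(Z,W,\widehat\Sigma)$ then equals $(S,e-S,\Sigma(g))+o_P(1)$. The claim follows from (S8). ∎

**Proof of Corollary 1.** Let $T_0$ satisfy Assumption 1, and let $T$ attain the infimum up to $o(1)$. Put $T^R=T$ if $|T-T_0|\le2R\delta$, and $T^R=T_0$ otherwise. For fixed $R$, the quantifier $T^R$ satisfies Assumption 1.

Take $R$ so large that $\ell$ is maximal outside the ball of radius $R$. If $|T_0-p|\le R\delta$ and $T^R\ne T$, then $T$ already incurs the maximal loss. Hence the risk of $T^R$ exceeds that of $T$ by at most $\|\ell\|_\infty\Pr(|T_0-p|>R\delta)$. Apply Theorem 1(iii) to $T^R$ with $n^+=\lceil\sqrt{nN}\rceil$, and let $R\to\infty$ slowly. ∎

**Proof of Corollary 2.** The quantity $|Z_i|-z\widehat\Sigma_{ii}^{1/2}$ is a uniformly continuous function of $(Z,\widehat\Sigma)$. By Theorem 1(ii), it is at most $\epsilon$ with probability at least $\Pr(|G_i|\le z)-o(1)$. ∎

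**Proof of Theorem 2.** Expanding the square in the definition of skill gives
$$\mathrm{Sk}(b)=2\Delta b-\frac{Q_p(b-p)^2}{p(1-p)}. \tag{S9}$$

*Part (ii).* If $\mathrm{Sk}(b)>0$, then (S9) and the arithmetic–geometric mean inequality give
$$\Delta b\ge\mathrm{Sk}(b)/2,\qquad \mathrm{Sk}(b)\le p(1-p)(\Delta b)^2/\mathrm{Var}_{Q_p}(b).$$
The score $g=b/(\delta N\Delta b)$ has the same adjusted count as $b$. By Assumption 2(a), it satisfies $A(g)=1$, $\|g\|_\infty=O_P(\delta)$ and $\Sigma_p\le\psi/\mathrm{Sk}(b)\le1+o_P(1)$.

Apply Lemma 3(ii) with center $q=p$ and true prevalence $v$. The error $(\hat p-v)/\delta$ is asymptotically conditionally normal, with variance at most $\max\{v/p,(1-v)/(1-p)\}+o_P(1)$. This proves (ii). It also shows that this adjusted count satisfies Assumption 1.

*Part (i).* Fix $z'>z$. Let $\ell$ be 0 on $[-z,z]$, 1 outside $[-z',z']$, and linear in between. It is enough to bound the local $\ell$-risk of $T$ from below by $2\Phi(-z')-o(1)$. By the truncation in the proof of Corollary 1, with $T_0$ the adjusted count above, we may assume that $T$ satisfies Assumption 1 and uses $(1+o(1))n$ labels per class.

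A learner that knows $p$ can simulate unlabeled instances from labeled ones. It can therefore run Section 2.3 with $(1+o(1))n$ labels per class, obtaining a score $g$ that satisfies (S7). By Theorem 1(iii) and Lemma 3(ii), uniformly in $P$,
$$\sup_{|v-p|\le\epsilon}E_{P,v}\,\ell\{(T-v)/\delta\}\ge E\,2\Phi(-z'\Sigma_p^{-1/2})-o(1). \tag{S10}$$

We turn $g$ into a predictor using three more batches of size $m=\lceil\sqrt{nN}\rceil$. With the first, center $g$ at its empirical mean under $Q_p$ and truncate it to $[-1,1]$. The truncation is inactive with probability tending to one. So the new $g$ has $A=A(g)=1+o_P(1)$ and $\sigma^2=NQ_pg^2=\Sigma_p+o_P(1)$. The other two batches give conditionally independent empirical estimates $\widehat A$ and $\hat\sigma^2$, which are consistent as in Lemma 3.

Fix $c>0$, and let $b$ be the truncation to $[0,1]$ of
$$p+\mathbf 1\{\widehat A\ge0\}\frac{p(1-p)\,g}{\delta(\hat\sigma^2+c)}.$$
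Truncation can only increase skill. By (S9),
$$\frac{\mathrm{Sk}(b)}\psi\ge\Lambda:=\mathbf 1\{\widehat A\ge0\}\Big\{\frac{2A}{\hat\sigma^2+c}-\frac{\sigma^2}{(\hat\sigma^2+c)^2}\Big\}\ge\frac1{\Sigma_p+c}-o_P(1).$$

To take expectations we control the negative part of $\Lambda$, which is at most
$$\frac{2|A-\widehat A|}{\hat\sigma^2+c}+\frac{\sigma^2}{(\hat\sigma^2+c)^2}.$$
Since $g^2\le1$ and $m\ge N$, Chernoff's bound gives $\Pr(\hat\sigma^2<\sigma^2/2\mid g)\le e^{-\sigma^2/8}$. Hence $\sigma^2/(\hat\sigma^2+c)$ is bounded in $L^2$. Also $E(|A-\widehat A|^2\mid g)\le\delta^2\sigma^2/\{p(1-p)\}$. By conditional independence, the negative part of $\Lambda$ is bounded in $L^2$. Therefore
$$E\,\mathrm{Sk}(b)/\psi\ge E(\Sigma_p+c)^{-1}-o(1),$$
uniformly in $P$. By Assumption 2(b), $E(\Sigma_p+c)^{-1}\le1+o(1)$ along some sequence $P\in\mathcal P$.

The function $x\mapsto\Phi(-z'\sqrt x)$ is convex and decreasing. Along this sequence, Jensen's inequality gives $E\,2\Phi\{-z'(\Sigma_p+c)^{-1/2}\}\ge2\Phi(-z')-o(1)$. The function $x\mapsto\Phi(-z'x^{-1/2})$ is uniformly continuous on $[0,\infty)$. Substitute in (S10), take the supremum over $P$, and let $c\downarrow0$ and then $z'\downarrow z$. ∎

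**Proof of Theorem 3.** We first reduce both cases to estimating the prevalence of a smaller bag, up to an unknown shift.

If $N\le n$, leave each of the $N$ unlabeled input slots of $T$ open, independently with probability $\lambda$. If $N>n$, do this instead with the $Cn$ labeled slots. Fill all other slots with real data of the appropriate kind. The number $B$ of open slots satisfies $EB\le\lambda C\min(n,N)$. Now fill the open slots with a bag $x\sim Q_v^B$.

In case (a), $T$ receives data from $P$ with prevalence $(1-\lambda)p+\lambda v$. Put $\widetilde T(x)=T/\lambda$.

In case (b), the labeled data come from $P^v$. The vector $p'=(p-\lambda v)/(1-\lambda)$ lies in the simplex, and $Q_p=\sum_jp'_jP_j^v$. So $T$ receives data from $P^v$ with prevalence $p'$. Put $\widetilde T(x)=-(1-\lambda)T/\lambda$.

In both cases, with probability at least $1-\alpha$, the difference $\widetilde T(x)-v$ is within $\delta/\lambda$ of a vector that depends only on $p$ and $\lambda$.

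Let $q$ be the uniform prevalence and take $\rho=1/(2C^2)$. Every $v$ in the window has coordinates at least $\beta=1/(2C)$. Draw one reference bag $x_0\sim Q_q^B$ from labeled data. Put
$$\delta_1=\frac{2\delta}\lambda\le\frac{\sqrt\alpha}{30C^3},\qquad e=\frac{\{\widetilde T(x)-v\}-\{\widetilde T(x_0)-q\}}{\delta_1}.$$
Then $\Pr(|e|>1)\le2\alpha$ for every $v$.

Distill the functions $\tanh(e_i)$ from a pool of $4B$ rows, without clipping, to obtain a score $h$. Calibrate it on $\lceil\eta n\rceil$ fresh instances per class, and count on $\lceil\eta N\rceil$ fresh unlabeled instances. The pool and reference bag need at most $5B$ labels per class. If $5B>\eta n$, use an arbitrary classifier instead. This has probability at most $\alpha$ by Markov's inequality, so we analyze the procedure without the cap and add $\alpha$ to the failure probability.

Apply Lemma 1 conditionally on the slots, their contents and $x_0$. Part (iii) gives
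$$A:=\delta_1B\,\Delta h=\mathrm{diag}\{E_\xi^*\mathrm{sech}^2(e_i)\}+\delta_1\zeta,$$
where each entry of $\zeta$ has $L^2$ norm at most $2C^2+\sqrt{2C}\le3C^2$.

By Markov's inequality, $E_\xi^*\mathbf 1\{|e|>1\}\le1/2$ except with probability $4\alpha$. The entries of the diagonal matrix are then at least $\mathrm{sech}^2(1)/2>0.2$. Except with probability $\alpha$, the Frobenius norm of $\delta_1\zeta$ is at most $3C^3\delta_1/\sqrt\alpha\le0.1$. On both events the smallest singular value of $A$ is at least $0.1$.

Let $\varepsilon_j=B(\widehat P_j-P_j)h$ for $j\le C$. Let $\varepsilon_0$ be $B$ times the difference between the mean of $h$ on the counted sample and $Q_ph$. Each of $P_1,\dots,P_C,Q_p$ is at most $2CQ_v$. Lemma 1(ii) therefore gives
$$E|\varepsilon_j|^2\le\frac{2Cd\,EB}{\eta\min(n,N)}\le\frac{2C^2\alpha}5,\qquad j=0,\dots,C.$$
So $\sum_{j=0}^C|\varepsilon_j|^2\le C^3$ except with probability $\alpha$. On this event, $\widehat A=\delta_1B\widehat\Delta h$ differs from $A$ by at most $\sqrt2C^2\delta_1\le0.05$ in Frobenius norm. Hence $\|\widehat A^{-1}\|\le20$, and (2) gives
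$$|\hat p-p|=\delta_1\Big|\widehat A^{-1}\Big(\varepsilon_0-\sum_{j=1}^Cp_j\varepsilon_j\Big)\Big|\le40\,C^{3/2}\delta_1=80\,C^{3/2}\delta/\lambda.$$
The failure probabilities sum to $7\alpha$. ∎
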